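\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\RS}{\mathfrak R}
\newcommand{\Sf}{\mathfrak S}
\newcommand{\bb}{\mathfrak b}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}[theorem]{Condition}

\begin{document}

\title[Hermite-Pad\'e approximants for overlapping supports]{Hermite-Pad\'e approximants for a pair of Cauchy transforms with arbitrary overlapping supports}
\author{Claude}
\date{Autonomous unpublished manuscript}

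\begin{abstract}
We study type II Hermite-Pad\'e approximants to two Cauchy transforms of analytic complex weights on overlapping real intervals. Aptekarev, Van Assche, and Yattselev found their strong asymptotics for intervals that are mirror images of each other, along a subsequence of diagonal multi-indices. We obtain Szeg\H{o}-type formulae for any position of the four endpoints, in every non-marginal direction, and without passing to subsequences. The ratio of the weights only has to continue meromorphically to the closure of an explicit, possibly empty, open set, under a non-degeneracy condition, and continuation to this open set is necessary. The error is of order $1/n$ except in degenerate configurations. In the degenerate symmetric configuration, the known bound $n^{-1/6}$ is replaced by $n^{-1/2}$, which is optimal.
\end{abstract}

\maketitle

\section{Introduction}

Fix real numbers $e_1<e_2<e_3<e_4$, put $F_1:=[e_1,e_3]$, $F_2:=[e_2,e_4]$, and let
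\[
f_i(z):=\frac1{2\pi\ii}\int_{F_i}\frac{\rho_i(x)}{x-z}\dd x,\qquad i\in\{1,2\},
\]
where $\rho_i$ is holomorphic and non-vanishing near $F_i$. For a multi-index $\vec n=(n_1,n_2)$ write $n:=n_1+n_2$. A \emph{type II Hermite-Pad\'e approximant} is a pair of rational functions $P^{(1)}/Q$, $P^{(2)}/Q$ such that $Q\not\equiv0$ and
\begin{equation}\label{HP}
\deg Q\le n,\qquad R^{(i)}:=Qf_i-P^{(i)}=\OO(z^{-n_i-1})\quad\text{as }z\to\infty .
\end{equation}

For disjoint intervals (Angelesco systems), Gonchar and Rakhmanov \cite{GR} described the weak asymptotics of the approximants by a vector equilibrium problem. Strong asymptotics were obtained in \cite{Ap} on the diagonal and in \cite{Y1,ADY,Y2} for general sequences of multi-indices. Nested intervals were considered in \cite{AL,Ra,LT}. For overlapping intervals Stahl discovered that the geometry can leave the real line, see \cite{AS}. A general framework was proposed by Nuttall \cite{Nu}: the leading term should solve a boundary value problem on a Riemann surface, which has to be found. For pairs of functions with separated branch points and surfaces of genus zero this was carried out in \cite{AKV}.

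To our knowledge, the strongest result for overlapping intervals is that of Aptekarev, Van Assche, and Yattselev \cite[Theorem~9]{AVY}. It concerns $F_1=[-1,a]$, $F_2=[-a,1]$ and a subsequence of the indices $n_1=n_2$. The ratio $\rho_2/\rho_1$ must be holomorphic and non-vanishing in a large domain, and constant when the overlap is large. The error is $\OO(1/n)$, except that it is $\OO(n^{-1/6})$ for $a=1/\sqrt2$. The construction of the surface there depends on the symmetry. Theorem~\ref{thm:main} below extends this result as follows.
\begin{itemize}
\item The points $e_k$ and the direction $\kappa=\lim(n_1-n_2)/n\in(-1,1)$ are arbitrary, critical configurations included.
\item All large indices of the sequence and all solutions of \eqref{HP} are covered.
\item The ratio may have zeros and poles, and it has to be continued to a smaller set. Proposition~\ref{prop:sharp} shows that continuation to the corresponding open set is necessary.
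\item For $a=1/\sqrt2$ the error is $\OO(n^{-1/2})$, and this is optimal.
\end{itemize}
Some restrictions remain. Arbitrary ray sequences are treated in the directions called regular below. In the other directions we assume $n_1-n_2=\kappa n+\OO(1)$, and in one borderline situation with $\kappa=0$ we assume $n_1=n_2$. We do not obtain formulae that are uniform through the phase transitions.

We find the surface from a scalar equilibrium problem on a two-sheeted cover, a device used for Nikishin systems by Rakhmanov and Suetin \cite{RS}. Here the cover is unknown. It is selected by a degree argument resembling the one for the conformal barycenter \cite{DE}. The asymptotic analysis is a local form of the method of Deift and Zhou \cite{DZ}, with the global lenses of \cite{AKV,AVY} replaced by local frames. At cubic branch points, \cite{DeK,AVY} match a parametrix on shrinking disks, see also \cite{Mo,KLS}. We adapt the contour integrals of \cite{DeK} to the surface, which allows a fixed disk.

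Sections~\ref{sec:RS}--\ref{sec:HP} introduce the surface and the Nuttall-Szeg\H{o} functions and state the main result. The other sections contain the proofs.

\section{Riemann Surface}\label{sec:RS}

Reflection $z\mapsto-z$ interchanges the roles of the two intervals. We therefore assume that $n_1\ge n_2$ and fix $\kappa\in[0,1)$.

Let $\Sf$ be a two-sheeted cover of $\overline\C$ of one of two kinds. Either it is \emph{split} into two spheres $\Sf^\pm$, or it is the surface of $w=\sqrt{(z-\zeta)(z-\bar\zeta)}$ with $\im\zeta>0$. The two points over $z$ are denoted by $p$ and $p^*$. Suppose that we are given pairwise disjoint lifts $\tilde I_j\subset\Sf$ of finitely many compact real intervals $I_j$ and a point $\tilde\infty$ over infinity. Put $\tilde I:=\bigcup\tilde I_j$.

An \emph{equilibrium} consists of a probability measure $\tilde\lambda$ on $\tilde I$, with projection $\lambda$, and functions $N_0$ on $\C$ and $G$ on $\Sf$, continuous at finite points, such that
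\[
N_0(z)=\int\log|z-t|\dd\lambda(t)-\ell,\qquad G(p^*)=-G(p),\qquad -\nabla^2G=2\pi(\nu-\nu^*),
\]
where $\ell$ is a constant and $\nu:=\tilde\lambda+\kappa\delta_{\tilde\infty}$, and such that
\begin{equation}\label{EL}
W\ge0\ \text{ on }\tilde I,\qquad W=0\ \text{ on }\tilde\Delta:=\supp\tilde\lambda .
\end{equation}
Here
\[
N:=(G-N_0)/2,\qquad W:=N-N_0,
\]
so that $N_0(z)+N(p)+N(p^*)=0$. We put $\tilde\Delta_j:=\tilde\Delta\cap\tilde I_j$ and denote the projections by $\Delta$ and $\Delta_j$. On a split cover, \eqref{EL} is the Angelesco equilibrium problem with mass $(1-\kappa)/2$ on the sheet of $\tilde\infty$ and mass $(1+\kappa)/2$ on the other sheet. In this case a superscript $\pm$ denotes restriction to $\Sf^\pm$.

We distinguish three types of equilibria. In Cases B and C, $I_j:=[e_j,e_{j+1}]$ for $j\in\{1,2,3\}$.
\begin{itemize}
\item[(A)] The cover is split, $I_1=F_1$, $I_2=\varnothing$, $I_3=F_2$, $\tilde I_1\subset\Sf^+$, $\tilde I_3\cup\{\tilde\infty\}\subset\Sf^-$, and $\Delta_1$ lies strictly to the left of $\Delta_3$.
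\item[(B)] The cover is split, $\tilde I_1\cup\tilde I_3\subset\Sf^+$, $\tilde I_2\subset\Sf^-$, and one of the following holds:
\begin{itemize}
\item[(B1)] $\tilde\infty\in\Sf^+$ and $G^+(x_*)\le0$ for some $x_*\in(-\infty,e_1)$; if $\kappa=0$, any $x_*\in\overline\R\setminus[e_1,e_4]$ is allowed;
\item[(B2)] $\kappa>0$, $\tilde\infty\in\Sf^-$, and $G^+(x_*)=0\le(G^+)'(x_*)$ for some $x_*\in(e_4,\infty)$.
\end{itemize}
\item[(C)] The cover is connected, $w>0$ on $\tilde I_1\cup\tilde I_3$, $w<0$ on $\tilde I_2$, $w/z\to1$ at $\tilde\infty$, and the ramification points of $\Sf$ are critical points of $G$.
\end{itemize}

Let $\tilde D_j$ be the union of the components of $\{G>0\}$ that meet $\tilde I_j$. If $\kappa>0$, we include in $\tilde D_3$ the component containing $\tilde\infty$. Let $\Sigma_j$ be the union of $\tilde I_j$ and the closure of $\tilde D_j$. The projections of $\tilde D_j$ and $\Sigma_j$ are denoted by $D_j$ and $K_j$. We call $z$ a \emph{junction} if a point over it belongs to two of the sets $\Sigma_j$.

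\begin{theorem}\label{thm:RS}
For any $e_1<e_2<e_3<e_4$ and $\kappa\in[0,1)$ there exists an equilibrium of type A, B, or C. Every such equilibrium has the following properties.
\begin{itemize}
\item[(i)] Each $\Delta_j$ is empty or is an interval inside which $\lambda$ has positive density. At an endpoint of $\Delta_j$ the density has exponent $-1/2$ (a \emph{hard edge}, which is an endpoint of $I_j$), $1/2$ (a \emph{soft edge}, which is interior to $I_j$), or $-1/3$ (a \emph{cubic edge}, which is shared by two of the $\Delta_j$).
\item[(ii)] Gluing $\overline\C\setminus\Delta$ to $\Sf\setminus\tilde\Delta$ crosswise gives a connected three-sheeted surface $\RS$. Its genus $g$ is at most $0,1,2$ in Cases A, B, C, respectively. The functions $N_0$ and $N$ form one function that is harmonic at all finite points of $\RS$.
\item[(iii)] In Case A there are no junctions. In Case C the junctions are $\zeta$ and $\bar\zeta$. In Case B there is at most one; it lies in $\overline\R\setminus[e_1,e_4]$, and $G^+$ vanishes there to order $2$ or $3$. Each junction belongs to $K_1\cap K_2\cap K_3$. Over any other point, no $\Sigma_j$ contains both $p$ and $p^*$.
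\item[(iv)] $G<0$ outside $\Sigma_1\cup\Sigma_2\cup\Sigma_3$, and $\infty\notin K_2$ unless $\kappa=0$ in Case B.
\end{itemize}
\end{theorem}

Call the equilibrium, and the direction $\kappa$, \emph{regular} if there are no cubic edges and no junctions in $\overline\R$, $W>0$ on $\tilde I\setminus\tilde\Delta$, and, in Case B, $\kappa>0$.

\begin{proposition}\label{prop:reg}
If $\kappa$ is regular, then every nearby $\kappa'\ge0$ has a regular equilibrium of the same type. Its branch points and its functions $N_0,N$ converge to those for $\kappa$ as $\kappa'\to\kappa$.
\end{proposition}

We prove Theorem~\ref{thm:RS} and Proposition~\ref{prop:reg} in Section~\ref{sec:Geom}.

\section{Nuttall-Szeg\H{o} Functions}\label{sec:NS}

Put $r:=\rho_2/\rho_1$ and
\[
\vec\rho_1:=(\rho_1,0),\qquad\vec\rho_2:=(\rho_1,\rho_2),\qquad\vec\rho_3:=(0,\rho_2).
\]
These vectors span the lines $L_1=\C(1,0)$, $L_2=\C(1,r(z))$, and $L_3=\C(0,1)$.

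\begin{condition}\label{cond}
The ratio $r$ continues from $I_2$ to a meromorphic function near $K_2$ that has no zeros on $K_1\cap K_2$ and no poles on $K_2\cap K_3$.
\end{condition}

In other words, $L_j$ is defined near $K_j$, and $L_j\neq L_k$ on $K_j\cap K_k$. In Case A the condition is void.

Let $z$ be a finite point that is not a junction. A \emph{frame} at $z$ is a pair $\vec v,\vec v^*$ of pointwise independent holomorphic $\C^2$-valued functions near $z$, attached to $p$ and $p^*$. The vector attached to a point of $\Sigma_j$ must span $L_j$, and it must equal $\vec\rho_j$ if this point lies in $\tilde I_j$. Frames exist by Theorem~\ref{thm:RS}(iii) and Condition~\ref{cond}, and a frame at $z$ is also a frame at all nearby points. By Theorem~\ref{thm:RS}(iv), two frames at $z$ are related by a triangular matrix:
\begin{equation}\label{change}
\vec u=\alpha\vec v+\beta\vec v^*,\qquad\vec u^*=\beta^*\vec v+\alpha^*\vec v^*,
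\end{equation}
where $\beta=0$ unless $G(p)<0$, and $\beta^*=0$ unless $G(p^*)<0$. Around a junction we form frames from the vectors $\pm\vec v_j$, where
\begin{equation}\label{vj}
\vec v_1:=(1,0),\quad\vec v_2:=-(1,r),\quad\vec v_3:=(0,r),\qquad\vec v_1+\vec v_2+\vec v_3=0 .
\end{equation}

At infinity we require instead that $\vec v,\vec v^*$ be a basis of the module of holomorphic germs of the form $\big(\OO(z^{-n_1-1}),\OO(z^{-n_2-1})\big)$. If $\infty\notin K_2$, we take $(z^{-n_1-1},0)$ and $(0,z^{-n_2-1})$. If $\infty\in D_2$, only one line is prescribed, so such a basis exists. If $\infty\in\partial D_2$, which requires $\kappa=0$, \emph{we assume that $n_1=n_2$} and multiply an ordinary frame, or the vectors \eqref{vj}, by $z^{-n_1-1}$.

For $\vec d\in\C^3$, a \emph{Nuttall-Szeg\H{o} function} $\Psi$ with parameters $\vec n,\vec d$ consists of a function $\Psi^{(0)}$ holomorphic in $\C\setminus\Delta$ and, for each frame, functions $\psi,\psi^*$ holomorphic off $\tilde\Delta$ near $p,p^*$. They must satisfy the following conditions.
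\begin{itemize}
\item[(a)] The change \eqref{change} replaces $\psi,\psi^*$ by $\psi/\alpha,\psi^*/\alpha^*$.
\item[(b)] Inside $\tilde\Delta_j$ the traces are continuous and $\psi_\pm=\pm e^{d_j}\Psi^{(0)}_\mp$.
\item[(c)] $\Psi^{(0)}=\OO(z^n)$ at infinity, and $\psi,\psi^*$ are bounded around a junction in $\overline\R$.
\item[(d)] Near a ramification point of $\RS$ over $b$, $\Psi=\OO(|z-b|^{-1/4})$. At a cubic edge the exponent is $-1/3$ instead.
\end{itemize}
Nuttall's boundary value problem corresponds to $\vec d=0$.

\begin{proposition}\label{prop:NS}
These functions are the holomorphic sections of a line bundle $\mathcal L_{\vec n,\vec d}$ of degree $g$ on $\RS$. Thus a non-trivial $\Psi$ exists and has exactly $g$ zeros as a section. It is unique up to a constant factor unless $g=2$ and the bundle is canonical.
\end{proposition}

We normalize $\Psi$ so that the maximum of $|\Psi^{(0)}|e^{-nN_0}$ on a fixed large circle is $1$. Proposition~\ref{prop:NS} is proved in Section~\ref{sec:NSproof}.

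\section{Asymptotics of Hermite-Pad\'e Approximants}\label{sec:HP}

Write $\vec R:=(R^{(1)},R^{(2)})$. The \emph{special points} are $\infty$, the $e_k$, the edges, and the junctions. Put
\[
\epsilon_n:=\begin{cases}n^{-1/m}&\text{if there is a junction of order $m\in\{2,3\}$ in }\overline\R,\\ n^{-1}&\text{otherwise.}\end{cases}
\]

\begin{theorem}\label{thm:main}
Let $e_1<e_2<e_3<e_4$ and $\kappa\in[0,1)$ be arbitrary, and assume Condition~\ref{cond}. Consider multi-indices with $n\to\infty$ and $n_1-n_2=\kappa n+\OO(1)$, where $n_1=n_2$ if $\infty\in\partial D_2$. For every large $n$ and every solution of \eqref{HP}, suitably scaled, there is a normalized Nuttall-Szeg\H{o} function with parameters $\vec n$ and $\vec d=\OO(\epsilon_n)$ such that
\begin{align}
Q&=\Psi^{(0)}+\OO\big(\epsilon_ne^{nN_0}\big),\label{A1}\\
Q&=\Psi^{(0)}_++\Psi^{(0)}_-+\OO\big(\epsilon_ne^{nN_0}\big),\label{A2}\\
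\vec R&=\Big(\psi+\OO\big(\epsilon_ne^{nN(p)}\big)\Big)\vec v+\Big(\psi^*+\OO\big(\epsilon_ne^{nN(p^*)}\big)\Big)\vec v^*.\label{A3}
\end{align}
Formula \eqref{A1} holds locally uniformly in $\overline\C\setminus\Delta$. Formula \eqref{A2}, in which the traces are continued analytically, holds near each interior point of each $\Delta_j$. Formula \eqref{A3} holds in any fixed frame near each non-special point. Moreover:
\begin{itemize}
\item[(i)] If $g\le1$, one can take $\vec d=0$, and $Q$ is unique up to a factor for all large $n$. If $g=2$, the same is true along any subsequence for which $\mathcal L_{\vec n,0}$ stays away from the canonical class.
\item[(ii)] If $\kappa$ is regular, all these assertions hold with $\epsilon_n=1/n$ for every sequence with $(n_1-n_2)/n\to\kappa$. For each $\vec n$ one then uses the equilibrium for the direction $(n_1-n_2)/n$.
\end{itemize}
\end{theorem}

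The proof shows that the functions $|\Psi|e^{-nN}$ form a precompact family off the special points and that each limit has at most $g$ zeros. Away from these zeros the errors above are therefore relative errors. In particular, the normalized zero counting measures of $Q$ converge to $\lambda$. Taking $\rho_1=\rho_2=1$, we see that $\lambda$, and hence $\RS$, is determined by the $e_k$ and $\kappa$. Furthermore, $n^{-1}\log|f_1-P^{(1)}/Q|$ converges locally in measure to $(|G|-3N_0)/2$ in $D_1\cup D_2$ and to $(-|G|-3N_0)/2$ in $D_3$. For $f_2$ one interchanges $D_1$ and $D_3$.

Let us compare with the symmetric diagonal setting. By \cite[Theorems~1 and~3]{AVY}, Case I of that paper is our Case C, and it is regular. Thus for $a<1/\sqrt2$ all sequences with $n_1/n_2\to1$ are now covered. Cases II and III are our Case B1, and only Case II has a junction, of order $2$ at infinity. The boundary value problem of \cite{AVY} is ours with $\vec d=0$, the subsequence used there is admissible in (i), and \cite[Condition~8]{AVY} implies Condition~\ref{cond}. For instance, in Case IIIb the ratio may now be rational rather than constant.

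\begin{proposition}\label{prop:sharp}
Consider multi-indices as in the first part of Theorem~\ref{thm:main}.
\begin{itemize}
\item[(i)] Do not assume Condition~\ref{cond}, and put $N_1(z):=\max\{N(p),N(p^*)\}$. Suppose that $Q=\OO(e^{nN_0})$ and $\vec R=\OO(e^{nN_1})$ locally uniformly off the special points. Suppose also that no subsequence of $e^{-nN_1}\vec R$ tends to zero on a disk in $D_2$. Then $r$ continues meromorphically from $\Delta_2\cap D_2$ to $D_2$.
\item[(ii)] Assume Condition~\ref{cond}, and let a point $p$ over a junction of order $2$ belong to two of the $\Sigma_j$. Take $\vec d=0$ and suppose that the zeros of $\Psi$ stay away from $p$. Then for no scaling of $Q$ is the error in \eqref{A1} equal to $o(n^{-1/2}e^{nN_0})$ on a disk.
\end{itemize}
\end{proposition}

The hypotheses of (i) follow from \eqref{A1}--\eqref{A3}, so continuation of $r$ to $D_2$ cannot be dispensed with. For $a=1/\sqrt2$ the zero of $\Psi$ alternates between two distinct points \cite[Section~7.6]{AVY}. Hence (ii) applies to at least one parity of $n_1=n_2$.

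\section{Multiple Orthogonal Polynomials}\label{sec:MOP}

Conditions \eqref{HP} say that $Q$ is orthogonal on $F_i$, with weight $\rho_i$, to the polynomials of degree less than $n_i$. The row $Y:=(Q,\vec R)$ satisfies the jump relation of the Riemann-Hilbert problem of \cite{VGK}:
\[
\vec R_+-\vec R_-=Q\sum_j\vec\rho_j\mathbf 1_{I_j},
\]
and it has at most logarithmic singularities at the $e_k$. We use only this row, so no normality assumption is needed. In a frame, write $\vec R=X\vec v+X^*\vec v^*$. Then $X_+-X_-=Q$ on $\tilde I$, and $X$ is holomorphic at the other points near $p$. The same holds for $X^*$ near $p^*$.

Near a non-special point fix a frame and put
\[
\|\Psi\|:=\max\big\{|\Psi^{(0)}|e^{-nN_0},\ |\psi|e^{-nN(p)},\ |\psi^*|e^{-nN(p^*)}\big\}.
\]
Two pointwise linear maps $T,T'\colon Y\mapsto\Psi$ are called \emph{close} if $\|TY-T'Y\|=\OO(\epsilon_n)\|T'Y\|$ locally uniformly at the non-special points of their common domain, traces included.

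\begin{lemma}\label{lem:local}
For every $z_0\in\overline\C$ there are a disk about $z_0$ and, for large $n$, a pointwise invertible linear map $T_{z_0}$ such that $T_{z_0}Y$ is a holomorphic section of $\mathcal L_{\vec n,0}$ over this disk. Any two of these maps are close.
\end{lemma}

In Section~\ref{sec:RH} we prove this lemma and then glue the local sections.

\section{Geometry}\label{sec:Geom}

We use standard potential theory \cite{ST}, in particular the continuity principle, the principle of descent, and the lower envelope theorem.

\subsection{The Connected Cover}

Put $u:=(z-\ii)/(z+\ii)$, $\eta:=u(\zeta)\in\D$, and $s:=\sqrt{(u-\eta)/(1-\bar\eta u)}$. The coordinate $s$ identifies $\Sf$ with the sphere, its part over the upper half-plane with $\D$, and the involution $*$ with $s\mapsto-s$. The real points of $\Sf$ are parametrized independently of $\eta$ by $\omega=\sqrt u$, where
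\begin{equation}\label{somega}
s=\frac{\omega-\eta\bar\omega}{|\omega^2-\eta|},\qquad|\omega|=1,\qquad\omega(\tilde\infty)=1 .
\end{equation}
The odd solution of $-\nabla^2G=2\pi(\nu-\nu^*)$ is
\begin{equation}\label{Gnu}
G^\nu(s)=\int\log\Big|\frac{s+s'}{s-s'}\Big|\dd\nu(s')=\sum_{k\text{ odd}}\frac2k\re\Big(\bar s^k\int s'^k\dd\nu(s')\Big),
\end{equation}
where the series is valid in $\D$ if $\nu$ lives on the unit circle. Hence the ramification points are critical exactly when the barycenter $\bb:=\int s\dd\nu$ vanishes.

Let $e_0:=\infty$ if $\kappa=0$, and $e_0:=e_1-1$ otherwise. The points $e_0,e_2,e_3$ divide $\overline\R$ into closed arcs $J_j\supset I_j$. Extend the lifts of Case C to lifts $\tilde J_j$. Then $\tilde\infty\in\tilde J_3$, and the arcs
\[
\tilde J_1,\ \tilde J_2^*,\ \tilde J_3,\ \tilde J_1^*,\ \tilde J_2,\ \tilde J_3^*
\]
tile the unit circle in this order.

\begin{lemma}\label{lem:nodal}
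Let $\nu\ge0$ be supported on $\bigcup\tilde J_j$ and have barycenter $0$. Suppose that $G^\nu\not\equiv0$ is continuous as a map into $[-\infty,\infty]$. Then $G^\nu$ vanishes to order exactly $3$ at the origin. There are arcs $\gamma_j\subset\overline\D$, one through each positive sector, that join $0$ to $\tilde J_j\cap\supp\nu$ and on which $G^\nu>0$ except at $0$. No path in $\overline\D\cap\{G^\nu>0\}$ joins interior points of two different arcs $\tilde J_j$.
\end{lemma}

\begin{proof}
The order of vanishing is an odd number $k\ge3$, so $2k$ sectors of alternating sign meet at $0$. By the maximum principle they lie in distinct components of $\overline\D\cap\{G^\nu\ne0\}$. As $G^\nu$ is symmetric in the unit circle, each positive component meets $\supp\nu$. Join $0$ to $\supp\nu$ through each positive sector and reflect these arcs in the origin. The endpoints of the $2k$ arcs lie alternately in $\bigcup\tilde J_j$ and $\bigcup\tilde J_j^*$. Two positive arcs cannot end in the same $\tilde J_j$, for a negative one would end strictly between them. Thus $k=3$, and one positive arc ends in each $\tilde J_j$. The negative arcs $-\gamma_j$ separate the interiors of the $\tilde J_j$ from one another.
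\end{proof}

In particular, $\Delta_2\ne\varnothing$ in Case C. In Case B this follows from the masses of the sheets.

\subsection{Realization of $\RS$}\label{ssec:supp}

Consider first an equilibrium that is of type A, B, or C, or that lives on a split cover and has intervals with disjoint interiors. Put $h_0:=2\partial_zN_0$, $h:=2\partial_zN$, and $H:=2\partial_zG=h-h^*$, where $h^*(p):=h(p^*)$. Let $t$ denote the projection of $q$.

On a connected cover with $\bb=0$, the function $H/w$ is single-valued, holomorphic at $\zeta$ and $\bar\zeta$, and $\OO(z^{-2})$ at infinity. Therefore
\begin{equation}\label{H}
H(p)=w(p)\int\frac{\dd\tilde\lambda(q)}{(t-z)w(q)},\qquad\int\frac{\dd\tilde\lambda}w=0 .
\end{equation}
Differentiating $h=(H-h_0)/2$, we get for $p\notin\tilde\Delta$ over $x\in\R$ that
\begin{equation}\label{convex}
h'(p)=\frac12\int\frac{1+C(p,q)}{(t-x)^2}\dd\tilde\lambda(q)\ge0,\qquad C(p,q):=\frac{\re\big((x-\zeta)(t-\bar\zeta)\big)}{w(p)w(q)},
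\end{equation}
since $|C|\le1$. This computation uses only that $\nu\ge0$ and $\bb=0$. On a split cover, $h(p)$ is the integral of $(t-z)^{-1}\mathrm d\tilde\lambda$ over the sheet of $p$, so \eqref{convex} holds with $C=\pm1$. In both cases
\begin{equation}\label{Wconvex}
W''\ge\int(t-x)^{-2}\dd\lambda(t)>0\quad\text{over }\R\setminus\Delta .
\end{equation}
By \eqref{EL}, each non-empty $\Delta_j$ is therefore an interval.

Across the interior of $\tilde\Delta_j$ the function $N(p)+N_0=-N(p^*)$ is harmonic, while $N-N_0$ vanishes there. By reflection, $N_0$ continues into $N$ on $\RS$. The ramification points are removable because $N$ is bounded. The surface consists of two or three spheres glued along at most three slits, and Theorem~\ref{thm:RS}(ii) follows.

The density of $\lambda$ is analytic inside $\Delta_j$. A zero of it would be at least double. Vertical limits at such a zero would give $h_0'<0\le h'$, contrary to $h_{0+}=h_-$. So the density is positive.

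At an edge $b$ of only one interval, $h-h_0$ is an odd function of $\sqrt{z-b}$ with at most a simple pole. By \eqref{Wconvex} it has at most a simple zero. Hence the exponent of the density is $-1/2$ or $1/2$. In the first case convexity makes $W$ negative just outside $\tilde\Delta_j$, so a hard edge is an endpoint of $I_j$. The two extreme edges of $\Delta$ are hard, since beyond them $W$ is convex and tends to $-\infty$.

Let $b=0$ be an edge of two intervals, and suppose that $h$ is unbounded there. On the sheet of the right interval we have $h\sim\beta(-z)^{-\mu}$, with $\mu\in\{1/3,2/3\}$ and real $\beta\ne0$. Thus $h_0\sim\beta|z|^{-\mu}e^{-\ii\mu(\vartheta+\pi)}$ for $\vartheta=\arg z\in(0,\pi)$. As $\im h_0<0$ there, we get $\mu=1/3$ and $\beta>0$. Continuing further,
\begin{equation}\label{cubic}
h\sim-\beta z^{-1/3}\quad\text{on the sheet of the left interval.}
\end{equation}
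It follows that $h_0^2+h^2+h^{*2}$ is a rational function whose poles are simple and lie at hard edges.

From now until the end of Section~\ref{ssec:Sigma} the equilibrium is of type A, B, or C. We claim that between two consecutive intervals of $\Delta$ we have $H<0$ on the sheet of the left one, and that $H\not\to0$ at a shared edge. In Case A this holds because $h^+<0<h^-$ in the gap. In Cases B and C let $\sigma$ equal $\lambda$ on $I_1\cup I_3$ and $-\lambda$ on $I_2$. On the sheet of $\tilde I_1$, near $[e_1,e_4]$,
\[
\frac{(z-y)H(z)}{w(z)}=\int\frac{t-y}{t-z}\,\frac{\mathrm d\sigma(t)}{w(t)}-\int\frac{\mathrm d\sigma}{w}.
\]
In Case C this follows from \eqref{H}. In Case B1 we read $w=1$. In Case B2 we read $w=x_0-z$, where $x_0\ge x_*$ is a zero of $H^+$; it exists because $H^+<0$ near $+\infty$. The last integral is $-\kappa$ in Case B1 and $0$ otherwise. Let $\re z$ lie between $\Delta_1$ and $\Delta_2$ and take $y=e_3$, or let it lie between $\Delta_2$ and $\Delta_3$ and take $y=e_2$. Then $(t-y)(t-\re z)\mathrm d\sigma\ge0$, so the real part of the right-hand side is positive and locally bounded away from zero. This proves the claim.

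If $h$ were bounded at a shared edge, its three branches would have a common limit and $H$ would tend to $0$. So \eqref{cubic} holds at every shared edge. If a gap had two soft edges, \eqref{Wconvex} would give $h>h_0>h^*$ in it, with $h$ taken on the sheet of the left interval. This contradicts $H<0$. Hence one edge of each gap is hard. The other is then interior to its interval $I_j$ and is soft. This proves Theorem~\ref{thm:RS}(i).

We also need the zeros of $W$ on $\tilde I\setminus\tilde\Delta$. By \eqref{Wconvex} there are none over the closed gaps. What remains is an interval $\tilde I_j$ with $\Delta_j=\varnothing$ or, in Case A, the lift of $[e_2,e_3]$ opposite to $\tilde\Delta$. On these intervals $W'\neq0$. In the first case this is because $W$ is convex and tends to $-\infty$. In the second, $W=3N/2$ and $h\neq0$. Thus $W$ can vanish only at an endpoint of $\tilde I_j$ that does not lie over an edge, and only to first order. We call such a point a \emph{critical endpoint}.

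\subsection{The Sets $\Sigma_j$}\label{ssec:Sigma}

The function $G$ is subharmonic off $\supp\nu$ and is not constant on any open set. So every component of $\{G>0\}$ meets $\supp\nu$, and $G<0$ outside $\bigcup\Sigma_j$. In Case A, $\Sigma_1\subset\Sf^+$ and $\Sigma_3\subset\Sf^-$, and there is nothing more to prove.

In Case C we may let the arcs $\gamma_j$ end at interior points of the $\tilde J_j$. The arcs $-\gamma_j$ and their reflections in the unit circle cut $\Sf$ into three lunes. Each lune contains one $\tilde J_j$ and, apart from the ramification points, the set $\Sigma_j$. It is disjoint from its image under $*$. Since $\tilde\infty\in\tilde J_3$, and $\tilde\infty^*\in\tilde J_1$ when $\kappa=0$, assertions (iii) and (iv) follow.

In Case B the measure $(t-e_2)(t-e_3)\mathrm d\sigma$ is positive. If $H^+$ vanished to order $k$ at $x_*$, the integral of $(t-x_*)^{-k}$ against this measure would equal $\sigma(\R)$ for $k=2$ and $0$ for $k=3$. Hence a zero of $G^+$ at $x_*$ has order at most $3$. In Case B1, where $\sigma(\R)=-\kappa$, it has order at most $2$. For $x_*=\infty$ this follows by integrating the constant $1$.

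In Case B1, either we can choose $x_*$ with $G^+(x_*)<0$, or $x_*$ is a double zero and a local minimum along $\overline\R$. In both cases an arc $\gamma$ in the upper half-plane joins $x_*$ to the interior of $I_2$, with $G^+<0$ on $\gamma\setminus\{x_*\}$. The curve $\gamma\cup\bar\gamma$ separates $\Sigma_1$ from $\Sigma_3$ on $\Sf^+$, except that they touch at $x_*$ in the second case. Also $\Sigma_2\subset\Sf^-$.

In Case B2, the local form of $G^+$ gives points $x_1\le x_*\le x_2$ and arcs $\gamma,\gamma'$ issuing from them into the upper half-plane, with $\gamma$ to the left of $\gamma'$. Apart from the initial points, $G^+<0$ on $\gamma$ and $G^+>0$ on $\gamma'$. There are three possibilities.
\begin{itemize}
\item If $G^+$ increases through $x_*$, we take $G^+(x_1)<0<G^+(x_2)$.
\item At a double zero we take $x_1=x_*<x_2$ for a minimum and $x_1<x_*=x_2$ for a maximum.
\item If $G^+\sim-c\re(z-x_*)^3$ with $c>0$, we take $x_1=x_2=x_*$ and use the two sectors that lie in the upper half-plane.
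\end{itemize}
Keeping the signs, we can extend $\gamma$ to $I_2$ or $\infty$, and $\gamma'$ to $I_1$ or $I_3$. Since the arcs do not cross, $\gamma$ ends in $I_2$ and $\gamma'$ in $I_1$, and we may take these endpoints interior. Now $\gamma\cup\bar\gamma$ separates $\Sigma_3$ from $\Sigma_1$ on $\Sf^+$, and $\gamma'\cup\bar\gamma'$ separates $\Sigma_2$ from $\Sigma_3$ on $\Sf^-$. The two parts of $\Sigma_3$ project inside the first curve and outside the second. Contact occurs only at $x_*$, in the last two of the three possibilities. This proves (iii) and (iv).

For later use we record the picture at a junction of order $3$. The two sectors containing the real axis belong to $D_3$. Of the other four, the right pair belongs to $D_1$ and the left pair to $D_2$.

\subsection{Existence of the Equilibrium}

\emph{Step 1: a fixed cover.} For $\eta\in\D$ take the lifts of Case C and minimize
\[
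\mathcal J_\eta(\tilde\lambda):=3\mathcal I(\lambda)+\int G^{\tilde\lambda}\dd\tilde\lambda+2\kappa G^{\tilde\lambda}(\tilde\infty)
\]
over probability measures on $\tilde I$, where $\mathcal I$ is the logarithmic energy. The functional is strictly convex by \eqref{Gnu}. Its kernel is $-4\log|\omega-\omega'|-2\log|\omega+\omega'|$ plus a continuous function of $\omega,\omega',\eta,\kappa$. So there is a unique minimizer, and it is weak$^*$ continuous in $(\eta,\kappa)$.

For a suitable $\ell$ we have $W\ge0$ quasi-everywhere on $\tilde I$ and $W\le0$ on $\tilde\Delta$. Locally, $W$ is the potential of $2\tilde\lambda+\tilde\lambda^*$ plus a harmonic function. An interval is not thin at any of its points, so \eqref{EL} holds everywhere. The potential of $\tilde\lambda$ is then upper as well as lower semicontinuous on $\tilde\Delta$, and hence continuous everywhere. We have obtained an equilibrium. If its barycenter $\bb(\eta)$ vanishes for some $\eta$, it is of type C. Assume from now on that $\bb$ has no zeros.

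\emph{Step 2: a degree argument.} Fix $\varrho<1$ and let $\eta=\varrho\omega^2$ run once around the circle, with $\omega\in\bigcup\tilde J_j$. By \eqref{somega}, the point with parameter $\omega$ has $s=\omega$. Over each of $e_0,e_2,e_3$ the value $\omega$ jumps to $-\omega$. We fill in each jump by the clockwise half-circle, which contains the two arcs $\tilde J_j$ that end over this point. The resulting closed path of unit vectors turns by $\pi-3\pi\neq0$, whereas $\bb$ has winding number zero. So somewhere $-\bb$ is a positive multiple of the current unit vector.

Letting $\varrho\to1$, we obtain such points $\eta_k=\varrho_k\omega_k^2$, with $\zeta_k\to x_*\in\overline\R$. If $\kappa>0$, then $x_*\ne\infty$. Indeed, otherwise $\omega_k\to1$ and $\bb(\eta_k)$ is a negative multiple of $\omega_k$, while
\[
\re\big(\bar\omega_k\bb(\eta_k)\big)=(1-\varrho_k)\int\frac{\re(\omega\bar\omega_k)}{|\omega^2-\eta_k|}\dd\nu_k(\omega)>0
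\]
because the atom at $\omega=1$ dominates.

Outside any neighborhood of $x_*$ the cover splits for large $k$, and $s\mp\ii\omega_k\to0$ on its two sheets. The limiting lifts $\tilde J_j$ change sheet at $e_0,e_2,e_3$, and $x_*$, except that there is no change at $x_*$ if $x_*\in\{e_0,e_2,e_3\}$.

There are positive atomic measures $\mu_k$ on $\bigcup\tilde J_j$, of bounded mass, such that $\nu_k+\mu_k$ has barycenter $0$. Away from a jump we use one atom at $\omega_k$. At a jump we use atoms at $\pm\omega_k$ and at a fixed interior point of one of the two arcs involved; the $s$-coordinate of this point tends to the midpoint of the half-circle.

\emph{Step 3: the limit is an equilibrium on the split cover.} If $\kappa>0$, let $\mu$ be the uniform unit measure on a large circle $|z|=\text{const}$ around $\tilde\infty$. Up to an additive constant,
\[
\mathcal J_{\eta_k}=3\mathcal I(\lambda)+\mathcal E(\tilde\lambda+\kappa\mu),\qquad\mathcal E(\nu):=\int G^\nu\dd\nu .
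\]
Here $\mathcal E(\nu)$ is a fixed multiple of the Dirichlet integral of $G^\nu$, and $G^{\tilde\lambda+\kappa\mu}=G$ over the disk bounded by the circle.

Both sheets carry subintervals of $\tilde I$ away from $x_*$. Choose on them a test measure with bounded density for which $\tilde\lambda+\kappa\mu$ has equal masses on the two sheets. Away from $x_*$ the kernel in \eqref{Gnu} equals $\mp\log\big((1-\varrho_k)|u-u'|\big)+\OO(1)$, with the upper sign for points on the same sheet. The divergent terms cancel for the test measure. Hence $\mathcal I(\lambda_k)$ and $\mathcal E(\tilde\lambda_k+\kappa\mu)$ are bounded.

It follows that, for some constants $C_k$, the functions $G_k^+-C_k$ are bounded in $H^1_{\rm loc}(\C\setminus\{x_*\})$. Integrating $W_k\ge0$ over a subinterval on each sheet gives $|C_k|\le3\ell_k+\OO(1)$. On the other hand,
\[
0=2\int W_k\dd\tilde\lambda_k=3\ell_k+3\mathcal I(\lambda_k)+\mathcal E(\tilde\lambda_k+\kappa\mu)-\kappa\int G_k\dd\mu
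\]
gives $3\ell_k\le\kappa|C_k|+\OO(1)$. Since $\kappa<1$, both $C_k$ and $\ell_k$ are bounded.

Pass to a subsequence along which $\lambda_k$, $\ell_k$, and $G_k$ converge. The limit $\lambda$ has finite energy and $G$ has finite Dirichlet integral near $x_*$. So the equation for $G$ holds across $x_*$. The principle of descent and the lower envelope theorem give $W\le0$ on $\tilde\Delta$ and $W\ge0$ quasi-everywhere on $\tilde I$. As in Step 1, the limit is an equilibrium. The first part of Section~\ref{ssec:supp} applies to it.

\emph{Step 4: the case $x_*\in\{e_0,e_2,e_3\}$.} The two arcs $\tilde J_j$ ending over $x_*$ now lie on one sheet. We claim that $G(x_*)\le0$ on this sheet. Otherwise $G>0$ on a small circle about $x_*$. The $G_k$ are superharmonic near this circle, so by descent $G_k\ge c>0$ on it for large $k$. Also $G^{\mu_k}\ge-o(1)$ there, because the atoms of $\mu_k$ lie within angle $\pi/2+o(1)$ of $s$. The upper half of the circle then contradicts the last assertion of Lemma~\ref{lem:nodal} for $\nu_k+\mu_k$.

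If $x_*=e_0$, we have reached Case B1. If $x_*=e_2$, one sheet, say $\Sf^+$, carries $F_1$, with support $[e_1,b]$. The other carries $[e_3,e_4]$ and $\tilde\infty$. The derivative of $G^+$ is $-3h^-/2<0$ on $(e_1,b)$ and $h^+-h^-<0$ on $(b,e_3)$. Hence $W^-=W^+-G^+$ is non-negative on $[e_2,e_3]$ and positive at $e_3$. This is Case A. The case $x_*=e_3$ is symmetric.

\emph{Step 5: the point $x_*$ is interior to some $J_j$.} Then $x_*$ is finite. Use subscripts $l$ and $r$ for the sheets that carry $\tilde J_j$ to the left and to the right of $x_*$. Let $M$ equal $N_r$ to the left of $x_*$ and $N_l$ to the right. Apply \eqref{convex} to $\nu_k+\mu_k$ on $\tilde J_j^*$ and pass to the limit. If $m$ is the limiting mass of $\mu_k$, we find that $M-\frac m2\log|x-x_*|$ extends to a convex function near $x_*$. Since $M$ is bounded, $m=0$. Therefore
\begin{equation}\label{kink}
N_l(x_*)=N_r(x_*),\qquad-\infty<y_r:=h_r(x_*-)\le y_l:=h_l(x_*+)<\infty .
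\end{equation}
For $x_*<e_1$ this is Case B1. For $x_*>e_4$ it is Case B2, or B1 if $\kappa=0$.

It remains to exclude $x_*\in[e_1,e_4]$. By \eqref{kink}, the branches of $h$ are continuous at $x_*$, and $W_l(x_*)=W_r(x_*)\ge0$. Suppose that $y_r>0$. Then $\Delta$ has points to the right of $x_*$. However, $W_l'=2h_l+h_r$ and $W_r'=2h_r+h_l$ are both positive at $x_*$. By \eqref{Wconvex}, no interval of $\Delta$ can then begin at or after $x_*$, a contradiction. The same argument applies to $y_l<0$, so $y_r\le0\le y_l$. If $j=1$, all the mass of sheet $r$ lies to the right of $x_*$, which gives $y_r>0$. If $j=3$, likewise $y_l<0$. So $j=2$.

In this case $h_r<0$ on $(e_2,x_*)$. Let $b$ be the right end of the support that sheet $l$ carries in $[e_2,x_*]$, and put $b=e_2$ if there is none. On $(b,x_*)$ we have $h_l>0$. This follows from $2h_l+h_r\ge0$ if $b>e_2$, and from the position of the mass otherwise. Hence $W_r-W_l$ decreases strictly to $0$ on $(b,x_*)$. If $b=e_2$, this gives $W_r(e_2)>0$. If $b>e_2$, it gives $W_r(b)\ge0$. But then $W_r'=3h_r/2<0$ on the support just mentioned and, by convexity, $W_r'<0$ between $e_2$ and this support. So again $W_r(e_2)>0$.

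Since sheet $r$ carries $I_1$, we conclude that $I_1\not\subset\Delta$. Symmetrically, $I_3\not\subset\Delta$. Now
\[
(h_0^2+h^2+h^{*2})\prod_{k=1}^4(z-e_k)
\]
is a quadratic polynomial with positive leading coefficient. The three branches are real on $I_1\setminus\Delta$, at $x_*$, and on $I_3\setminus\Delta$. So the polynomial is $\le0$, $\ge0$, and $\le0$ at three successive points, which is impossible. This completes the proof of Theorem~\ref{thm:RS}.

\subsection{Regular Directions}

We prove Proposition~\ref{prop:reg}. In Case C replace $\ii$ by $\zeta$ in the definition of $u$, that is, take $u=(z-\zeta)/(z-\bar\zeta)$. The given equilibrium then corresponds to $\eta=0$. By \eqref{somega}, $s=\omega+(\bar\eta\omega^3-\eta\bar\omega)/2+\OO(\eta^2)$ and
\[
\log\Big|\frac{s+s'}{s-s'}\Big|=\log\Big|\frac{\omega+\omega'}{\omega-\omega'}\Big|-2\re(\bar\eta\omega\omega')+|\eta|^2k_\eta(\omega,\omega'),
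\]
with $k_\eta$ bounded in $C^1$. Put $m:=\int\omega\dd\nu_\eta$. By minimality of $\tilde\lambda_0$ and the first term of \eqref{Gnu}, $\mathcal J_0(\tilde\lambda_\eta)-\mathcal J_0(\tilde\lambda_0)\ge2|m|^2$. Since $\mathcal J_\eta(\tilde\lambda_\eta)\le\mathcal J_\eta(\tilde\lambda_0)$, weak$^*$ continuity gives $|m|^2\le|\eta||m|^2+o(|\eta|^2)$. Thus
\[
\bb(\eta)=\frac{\bar\eta}2\int\omega^3\dd\nu_0+o(|\eta|).
\]
The integral is non-zero by Lemma~\ref{lem:nodal}. So the zero of $\bb$ has index $-1$ and persists when $\kappa$ is perturbed.

In Cases A and B we perturb the masses in the Angelesco problem, whose solution is continuous in them. In Case A we first discard the lift of the overlap that is opposite to $\tilde\Delta$. In Case B the absence of a junction gives strict inequalities in Section~\ref{ssec:Sigma}, so (B1) or (B2) persists.

In all cases the measures converge weak$^*$. By descent and the inequality $W>0$ on $\tilde I\setminus\tilde\Delta$, the supports converge as well. Soft edges remain interior, so hard edges remain hard by Section~\ref{ssec:supp}. The maximum principle on $\RS$ now gives locally uniform convergence of $N$. In particular, in Case A the inequality $W>0$ persists on the discarded interval. This finishes the proof.

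\section{Nuttall-Szeg\H{o} Functions}\label{sec:NSproof}

We prove Proposition~\ref{prop:NS}. Away from ramification points and junctions, conditions (a)--(c) prescribe the transition functions of a line bundle. Around a junction in $\overline\R$, the frames listed in Sections~\ref{ssec:tri} and~\ref{ssec:two} differ by unipotent matrices, so bounded solutions extend holomorphically.

On a small loop in $\RS$ around an edge, (b) gives monodromy $-1$ if the edge is hard or soft and $+1$ if it is cubic. Around $\zeta$ and $\bar\zeta$ the monodromy is $(-1)^3$, since $\vec v_j\equiv-\vec v_k$ modulo the third vector in \eqref{vj}. Thus, in a local parameter $\xi$, the local solutions allowed by (d) are the holomorphic multiples of $\xi^{-1/2}$, or of $\xi^{-1}$ at a cubic edge. This defines $\mathcal L_{\vec n,\vec d}$.

For a meromorphic section, $\big(\Psi^{(0)}\psi\psi^*\det(\vec v,\vec v^*)\big)^2$ is a rational function of $z$. Its divisor is twice the projected divisor of the section, plus $4\cdot\infty$, minus the branch divisor of $\RS$. The latter has degree $2g+4$, so the bundle has degree $g$. The Riemann-Roch theorem gives the remaining assertions.

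\section{Riemann-Hilbert Analysis}\label{sec:RH}

Sections~\ref{ssec:ord}--\ref{ssec:cubic} prove Lemma~\ref{lem:local}. All disks are taken small. It suffices to check that each map is close, near each non-special point $z$ of its disk, to the map $T_z$ defined next.

\subsection{Ordinary Points}\label{ssec:ord}

Take a frame at $z_0$ and put $(\Psi^{(0)},\psi,\psi^*):=(Q,X,X^*)$, with the following modifications on either sheet.
\begin{itemize}
\item[($\alpha$)] If $p\in\tilde I_j$ and $W(p)>0$, put $\psi:=X-\frac Q{2\pi\ii}\int_{I_j}\frac{\mathrm dt}{t-z}$.
\item[($\beta$)] If $p$ is interior to $\tilde\Delta_j$, put $\Psi^{(0)}:=Q\mp X$ for $\pm\im z>0$.
\end{itemize}
In ($\alpha$), $\psi$ is holomorphic. In ($\beta$), $\psi_\pm=\pm\Psi^{(0)}_\mp$ and $Q=\Psi^{(0)}_++\Psi^{(0)}_-$.

In the norm $\|\cdot\|$, modification ($\alpha$) has relative size $\OO(e^{-nW})$. Modification ($\beta$) has relative size $\OO(e^{nW})$, and $W<0$ off the real axis because the density is positive. An off-diagonal coefficient in \eqref{change} contributes $\OO(e^{nG})$, at a point where $G<0$. Hence all these maps are close, with exponentially small errors.

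This construction covers every $z_0$, including infinity, other than edges, junctions, and projections of critical endpoints. At a hard or soft edge we use it on the sheet that is not ramified there.

\subsection{Triangular Parametrices}\label{ssec:tri}

Suppose that a coordinate $X$ has an additive jump $Z$ across a segment $\gamma$ that contains $z_0$ and leaves the disk, where $Z$ is holomorphic. Suppose also that the exponents by which $\|\cdot\|$ weights $X$ and $Z$ differ by $n\re\varphi$, with $\varphi$ holomorphic and $\re\varphi(t)\ge c|t-z_0|^m$ on $\gamma$. Then
\begin{equation}\label{cauchy}
X(z)-Z(z)\frac{e^{n\varphi(z)}}{2\pi\ii}\int_\gamma\frac{e^{-n\varphi(t)}}{t-z}\dd t
\end{equation}
is holomorphic. The correction has relative size $\OO(n^{-1/m})$ locally uniformly off $z_0$.

At a critical endpoint with $\Delta_j=\varnothing$ we use \eqref{cauchy} with $Z=Q$, $\re\varphi=W$, and $m=1$. At a critical endpoint in Case A we first apply ($\beta$) on the other sheet. Then we use \eqref{cauchy} for each summand of $Q=\Psi^{(0)}_++\Psi^{(0)}_-$, taking for $\re\varphi$ the harmonic continuation of $W$ from the corresponding side. Again $m=1$.

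At a junction of order $2$ choose a coordinate $\xi$ with $G(p)=\re\xi^2$. On this sheet the left and right sectors belong to $\Sigma_k$ and $\Sigma_l$, and $p^*$ belongs to the third set $\Sigma_j$. Use the frame $(\vec v_k,\vec v_j)$ for $\re\xi<0$ and $(\vec v_k+\vec v_j,\vec v_j)$ for $\re\xi>0$. Then $X$ is holomorphic and $X^*$ jumps by $X$ across the imaginary axis. We apply \eqref{cauchy} to $X^*$ in the variable $\xi$, with $\varphi=-\xi^2$ and $m=2$.

\subsection{Bessel, Airy, and Painlev\'e II Parametrices}\label{ssec:two}

Let $\sigma_3=\mat100{-1}$. We use three known $2\times2$ matrix functions $\boldsymbol F(\xi)$ with determinant $1$. After rescaling, each satisfies
\begin{equation}\label{model}
\boldsymbol F\boldsymbol L=\boldsymbol M\big(\boldsymbol I+\OO(|\xi|^{-\delta})\big)e^{\phi\sigma_3},\qquad\xi\to\infty .
\end{equation}

The Bessel matrix \cite{KMVV} is holomorphic except for the jump $\mat1101$ on $(-\infty,0]$. It is $\OO(\log|\xi|)$ at $0$, and $\phi=\xi^{1/2}$, $\delta=1/2$. The Airy matrix \cite{DKMVZ} has the same jump on all of $\R$. It is locally bounded, and $\phi=-\xi^{3/2}$, $\delta=3/2$. For both,
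\[
\boldsymbol M=\xi^{-\sigma_3/4}\tfrac1{\sqrt2}\mat1\ii\ii1,\qquad\boldsymbol L=\mat10{\mp1}1\ \text{ for }\pm\arg\xi>\tfrac{2\pi}3,\qquad\boldsymbol L=\boldsymbol I\ \text{ otherwise.}
\]

The third matrix is entire, with $\boldsymbol M=\boldsymbol I$, $\phi=-\xi^3$, $\delta=1$, and
\[
\boldsymbol L=\mat10{-1}1\ \text{ for }|\arg\xi|<\tfrac\pi3,\qquad\boldsymbol L=\mat1{-1}01\ \text{ for }|\arg(-\xi)|<\tfrac\pi3,
\]
and $\boldsymbol L=\boldsymbol I$ otherwise. Up to rotation and conjugation by $\sigma_3$, it solves the problem in \cite[Section~4]{CK} with Stokes multipliers $1,0,-1$ and parameter $0$. It exists because the Hastings-McLeod solution of Painlev\'e II has no real poles \cite{HM}.

In each application a pair $y$ of coordinates of $Y$ has the same jump as $\boldsymbol F(\xi)$. Then $y\boldsymbol F^{-1}$ is holomorphic, and we replace $y$ by $\hat y:=y\boldsymbol F^{-1}\boldsymbol Me^{\phi\sigma_3}$. By \eqref{model},
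\begin{equation}\label{match}
y\boldsymbol L=\hat y\,e^{-\phi\sigma_3}\big(\boldsymbol I+\OO(|\xi|^{-\delta})\big)e^{\phi\sigma_3}.
\end{equation}

\emph{Hard and soft edges.} After the change $z\mapsto-z$, $X\mapsto-X$, if necessary, the edge is a right endpoint. Take $y=(Q,X)$. By Theorem~\ref{thm:RS}(i) there is a conformal coordinate $\xi$, of size $n^2$ or $n^{2/3}$ respectively, with $2\re\phi=-nW$. The row $\hat y$ has the jump $\mat01{-1}0$ on $\Delta$ and is $\OO(|z-z_0|^{-1/4})$, as required. Since $y\boldsymbol L$ is given by ($\beta$) near $\Delta$, \eqref{match} shows closeness with error $\OO(1/n)$.

\emph{The junctions $\zeta,\bar\zeta$.} Use the Airy matrix with $2\re\phi=nG$, which is possible by Lemma~\ref{lem:nodal}. Let the sector $|\arg\xi|<\pi/3$ belong to $D_j$, the upper sector to $D_k$, and the lower one to $D_l$. Let $y$ be the coordinates of $\vec R$ in the basis $(\vec v_k,\vec v_j)$ for $\im\xi>0$ and in $(-\vec v_l,\vec v_j)$ for $\im\xi<0$. By \eqref{vj}, $y$ has the jump of $\boldsymbol F$. Where $\boldsymbol L\neq\boldsymbol I$, the row $y\boldsymbol L$ gives the coordinates in $(\vec v_k,-\vec v_l)$ and $(-\vec v_l,-\vec v_k)$, respectively. All four bases are frames in their sectors. The jump of $\hat y$ on the negative axis is exactly the change between the last two. So $\hat y$ is a section, and the error is again $\OO(1/n)$.

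\emph{A junction of order $3$.} Use the third matrix with $2\re\phi=nG^+$, and let $y$ be the coordinates of $\vec R$ in $(\vec v_1,\vec v_2)$. Then $y\boldsymbol L$ gives the coordinates in $(\vec v_1,\vec v_1+\vec v_2)$ on the right and in $(\vec v_1+\vec v_2,\vec v_2)$ on the left. By the end of Section~\ref{ssec:Sigma}, these three bases are frames in their sectors. The error is $\OO(n^{-1/3})$.

\subsection{Cubic Edges}\label{ssec:cubic}

Let the edge be $0$, with $X$ jumping on the negative and $X^*$ on the positive axis. Rescale $z$ so that $\beta=1$ in \eqref{cubic}. Then $t:=1/h$ is a local parameter on $\RS$, and the projection is $z=Z(t)=-t^3+\cdots$. Put
\[
S(z,t):=\frac zt+\int_0^t\frac{Z(\tau)}{\tau^2}\dd\tau=\frac zt-\frac{t^2}2+\cdots .
\]
The critical points of $S(z,\cdot)$ are exactly the three points over $z$. The critical value $\varphi$ satisfies $\mathrm d\varphi=h\dd z$, so $\re\varphi=N$.

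Fix a small $\delta>0$. For $k\in\{0,1,2\}$ integrate $e^{nS}t^{k-1}\mathrm dt$ over the following contours:
\begin{itemize}
\item clockwise around $0$, which defines $Q_k(z)$;
\item from $0$ to $-\delta$, which defines $X_k(z)$ for $z>0$;
\item from $\delta$ to $0$, which defines $X^*_k(z)$ for $z<0$.
\end{itemize}
Continue the last two functions in $z$ by letting the contour meet $0$ in the direction of $-z$. Their jumps across the opposite half-axes are equal to $Q_k$, and they are $\OO(\log|z|)$ at $0$. Thus the matrix $\boldsymbol P$ with rows $(Q_k,X_k,X_k^*)$ has the same jumps as $(Q,X,X^*)$.

For $z=|z|e^{\ii\vartheta}\to0$ and $t=|z|^{1/3}\tau$ we have $|z|^{-2/3}S\to S_0:=e^{\ii\vartheta}/\tau-\tau^2/2$. When $\vartheta=0$, the negative axis is the path of steepest descent through the saddle $-e^{\ii\vartheta/3}$. The differences between its critical value and the other two are $-\frac{3\sqrt3}2e^{\ii(2\vartheta/3\pm\pi/6)}$. These are not positive numbers for $|\vartheta|<5\pi/4$. In this range the path therefore meets no other saddle and varies continuously. Along its tail, $\re S$ decreases up to $|t|=\delta$ if $\delta$ is small.

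Consequently, for small $z\neq0$ with $|\vartheta|\le9\pi/8$, the contour of $X_k$ can be chosen so that $\re S$ has a single, non-degenerate, maximum on it, at the corresponding saddle. The same holds for $X_k^*$ in the reflected range. Note that the continuations of $X_k$ and $X_k^*$ through their cuts into $\pm\im z>0$ are $X_k\mp Q_k$ and $X_k^*\mp Q_k$.

For $Q_k$ and $0<\vartheta<\pi$ we use the circle $|\tau|=1$. The critical points of $\re S_0$ along it are the three saddles and $e^{-\ii\vartheta}$. At the last point the value is at most $1/2$. Among the saddles the value is strictly largest at $e^{\ii(\vartheta+\pi)/3}$, where it exceeds $3/4$. This saddle corresponds to the sheet $\overline\C\setminus\Delta$. The lower half-plane is symmetric.

Let $\boldsymbol L$ perform ($\beta$) within angle $\pi/8$ of the real axis, and let it be the identity elsewhere. The saddle point method gives, locally uniformly in a fixed punctured disk,
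\[
\boldsymbol P\boldsymbol L=n^{-1/2}\boldsymbol M\big(\boldsymbol I+\OO(1/n)\big)\boldsymbol D^n .
\]
Here $\boldsymbol D$ is diagonal with the three values of $e^\varphi$. The columns of $\boldsymbol M$ are the three values of $\pm c(t)(t^{-1},1,t)^{\mathsf T}$, where $c(t)=(-2\pi t^2/Z'(t))^{1/2}$ is holomorphic and non-zero. The rows of $\boldsymbol M\boldsymbol D^n$ inherit condition (b) from $\boldsymbol P\boldsymbol L$, and they are $\OO(|z|^{-1/3})$.

The functions $\det\boldsymbol P$ and $\det\boldsymbol M$ are holomorphic in the disk, $\det\boldsymbol D=1$, and $\det\boldsymbol M$ has no zeros by Vandermonde's formula. By the maximum principle $n^{3/2}\det\boldsymbol P\to\det\boldsymbol M$, so $\boldsymbol P$ is invertible for large $n$. Hence
\[
T_0Y:=n^{-1/2}(Q,X,X^*)\boldsymbol P^{-1}\boldsymbol M\boldsymbol D^n
\]
is a holomorphic section, and closeness holds with error $\OO(1/n)$. Lemma~\ref{lem:local} is proved.

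\subsection{Asymptotics of Hermite-Pad\'e Approximants}

Cover $\overline\C$ by finitely many disks $U_\alpha$ from Lemma~\ref{lem:local}, so that each special point lies only in its own disk. Choose disks $U'_\alpha\Subset U_\alpha$ that still cover $\overline\C$.

Over a finite disk, $\mathcal L_{\vec n,0}$ has a generator $E_\alpha=e^{n\varphi}E$, where $\re\varphi=N$ and $E$ does not depend on $\vec n$. At infinity we take for $\re\varphi$ the regular part of $N$, and $E$ is given by $z^n$ and the frame. Since $n_1-n_2=\kappa n+\OO(1)$, every branch of $E_\alpha$ has size comparable to $e^{nN}$ locally uniformly off the special points. Thus the transition functions $E_\alpha/E_\beta$ are locally bounded above and below.

Write $T_\alpha Y=\phi_\alpha E_\alpha$ and scale $Y$ so that the largest of the suprema of $|\phi_\alpha|$ over $U'_\alpha$ is $1$. By closeness, the $\phi_\alpha$ are locally bounded over $U_\alpha$, and $T_\alpha Y-T_\beta Y=\OO(\epsilon_n)E_\alpha$. We claim that there is a Nuttall-Szeg\H{o} function with $\vec d=\OO(\epsilon_n)$ such that
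\begin{equation}\label{glue}
T_\alpha Y=\Psi+\OO(\epsilon_n)E_\alpha\quad\text{over each }U_\alpha' .
\end{equation}

It suffices to prove this along some subsequence of any given sequence of solutions. So we may assume that the $\phi_\alpha$ and the transition functions converge. The limit is a non-zero section $\phi$ of a line bundle $\mathcal L$ of degree $g$. As $\RS$ is connected, $\phi$ has exactly $g$ zeros. Take a partition of unity $\chi_\alpha$, subordinate to the $U_\alpha$, that is locally constant near the projections of these zeros. Put $\tilde\Psi:=\sum\chi_\alpha T_\alpha Y$. This smooth section satisfies \eqref{glue}, and
\[
\bar\partial\tilde\Psi=\Omega\tilde\Psi
\]
for a smooth $(0,1)$-form $\Omega=\OO(\epsilon_n)$.

By the Hodge decomposition, $\Omega=\bar\partial\Lambda_0+\bar\theta$, where $\theta$ is a holomorphic differential and $\Lambda_0,\theta=\OO(\epsilon_n)$. The cycles over the $\Delta_j$ cut $\RS$ into planar pieces, and their homology classes span the $a$-cycles of a canonical basis. So there is a holomorphic differential $\theta'=\OO(\epsilon_n)$ with the same periods as $\bar\theta$ over these cycles. On each piece, $\bar\theta-\theta'$ has a primitive $\Lambda_1=\OO(\epsilon_n)$, and the jump of $\Lambda_1$ across each cycle is constant. Therefore $\Psi:=e^{-\Lambda_0-\Lambda_1}\tilde\Psi$ proves the claim.

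Normalizing $\Psi$ changes the scale by a factor bounded above and below. Formulae \eqref{A1}--\eqref{A3} now follow from \eqref{glue}, closeness, and Section~\ref{ssec:ord}. The first two extend to the special points in their range by the maximum principle.

Under the hypotheses of (i), $\mathcal L$ is non-special. So $\bar\partial$ maps the $W^{1,4}$-sections of $\mathcal L$ onto the $\mathcal L$-valued $(0,1)$-forms of class $L^4$. Since the transition functions converge, the bundles $\mathcal L_{\vec n,0}$ can be identified smoothly with $\mathcal L$ so that their $\bar\partial$-operators converge in norm. These operators then have uniformly bounded right inverses. As $W^{1,4}$ embeds in the continuous sections, a correction of size $\OO(\epsilon_n)$ turns $\tilde\Psi$ into a holomorphic section of $\mathcal L_{\vec n,0}$. This gives $\vec d=0$.

If $Q$ were not unique up to a factor for infinitely many $n$, we could make it vanish at a prescribed point outside $\Delta$. This contradicts \eqref{A1} if the point is not a zero of the limit of $|\Psi^{(0)}|e^{-nN_0}$.

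For (ii), use the disks and frames of the direction $\kappa$. At infinity we take the coordinate frame with $(0,z^{-n_2-1})$ attached to $\tilde\infty$, which is allowed by Section~\ref{ssec:Sigma}. By Proposition~\ref{prop:reg}, for nearby directions the set $\Sigma_j$ lies in a small neighborhood of the original $\Sigma_j$, together with $\tilde\infty$ if $j=3$. So Condition~\ref{cond} and the frames remain valid. Only ordinary points, Bessel matrices, and Airy matrices occur. The strict inequalities and conformal coordinates used for them converge with $N$, so Lemma~\ref{lem:local} holds uniformly. Finally, identify the surfaces by diffeomorphisms that preserve the cuts, are translations near the branch points, and tend to the identity. The $\bar\partial$-operators and holomorphic differentials then converge, and the argument above applies unchanged. Theorem~\ref{thm:main} is proved.

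\subsection{Sharpness}

We prove Proposition~\ref{prop:sharp}(i). Near a point of $D_2\setminus\Delta_2$ write $N_1=\re\varphi$. Off $[e_1,e_4]$ the functions $e^{-n\varphi}\vec R$ form a normal family; at infinity one first removes a bounded power of $z$. At points of $[e_1,e_4]$ we have $N_1>N_0$. There these functions differ by $o(1)$, off the special points, from the holomorphic functions $-e^{-n\varphi}(P^{(1)},P^{(2)})$, which are bounded by the maximum principle. Along a subsequence we thus obtain non-trivial holomorphic local limits. The ratio of their components is a holomorphic map $\hat r\colon D_2\setminus\Delta_2\to\overline\C$.

In a small disk about an interior point of $\Delta_2\cap D_2$, the function $R^{(2)}-rR^{(1)}$ is holomorphic and $\OO(e^{nN_1})$. By the maximum principle we may replace $N_1$ in this bound by its Poisson integral. The latter is strictly smaller inside the disk, because $N_1$ is superharmonic and not harmonic there. Hence $\hat r=r$ on both sides of $\Delta_2$, which proves (i).

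For (ii), pass to a subsequence along which the bounded functions $\sqrt n\,(T_\alpha Y-\Psi)/E_\alpha$ converge. All maps other than the one at the junction are close with error $\OO(1/n)$. So outside the disk of the junction the limits form a section of $\mathcal L$. At the junction, the integral in \eqref{cauchy} equals $cn^{-1/2}\xi^{-1}(1+o(1))$ with $c\ne0$, and $\phi(p)\ne0$ by assumption. The section therefore extends to $\RS$ with a simple pole at $p^*$.

If some scaling of $Q$ gave an error $o(n^{-1/2}e^{nN_0})$ on a disk, this section would be a constant multiple of $\phi$ over that disk on the sheet $\overline\C\setminus\Delta$, and hence on all of $\RS$. This is impossible, since $\phi$ has no poles.

\end{document}
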